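\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\dA}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Minimal time of null-controllability of the singular Grushin equation beyond vertical strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

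\begin{document}
\maketitle

\begin{abstract}
We consider the critically degenerate Grushin equation with an inverse-square potential on a cylinder $\Omega_x\times\Omega_y$. When $\Omega_x$ is a ball, its minimal time of null-controllability is known for vertical strips. We compute it for open control sets $\omega$ with no product structure. Under a mild assumption on the horizontal slices $\omega^y$, it equals $\esssup_y\dist(0,\omega^y)^2/(4(1+\nu))$, where $\nu$ measures the strength of the potential. The set may be disconnected or pinched, and $\Omega_y$ is any compact manifold. The formula is also new for the classical Grushin equation on a rectangle. For vertical strips in a general smooth $\Omega_x$, we show that the formula conjectured by Vanlaere holds for all strips if and only if $\overline{\Omega_x}$ is star-shaped with respect to the singularity. The upper bound rests on a separation of the transverse modes that is carried out slice by slice. The lower bound uses ground states at complex frequencies and the finite speed of propagation of waves on $\Omega_y$.
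\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how the geometry of the control set $\omega$ and of the cross-section $\Omega_x$ fixes the minimal time of null-controllability of
\begin{align}\label{eq:intro}
\partial_tf-\Delta_xf-|x|^2\Delta_yf+\frac{\nu^2-\mathsf H}{|x|^2}f=\one_\omega u,\qquad (t,x,y)\in(0,T)\times\Omega_x\times\Omega_y.
\end{align}

Vanlaere \cite[Theorem 1.2]{V2} proved that if $\Omega_x$ is the unit ball of $\R^{d_x}$, $d_x\ge3$, and $\omega=\omega_x\times\Omega_y$ is a vertical strip, then this time is
\begin{align}\label{eq:strip}
T(\omega_x\times\Omega_y)=\frac{\dist(0,\omega_x)^2}{4(1+\nu)}.
\end{align}
The non-singular case is due to Dard\'e and Trabut \cite{DT}. Both proofs separate variables twice: in $y$, which requires a strip, and in the angular variable, which requires a ball. We remove each of these restrictions, by
\begin{enumerate}[label=(\alph*)]
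\item computing the minimal time in the ball for a large class of open sets $\omega$, including sets that contain no vertical strip and sets whose minimal time is infinite,
\item obtaining the same result for the classical Grushin equation on $(-1,1)\times\Omega_y$,
\item characterizing the smooth domains $\Omega_x$ in which \eqref{eq:strip} holds for every strip, which settles a conjecture of \cite{V1}.
\end{enumerate}
The proofs do not use the results of \cite{V2,DT}.

\subsection{Setting and main results}

Let $d_x\ge2$, $\nu\ge0$ and $\mathsf H=(d_x-2)^2/4$. Let $\Omega_x\subset\R^{d_x}$ be a smooth bounded connected open set containing $0$. Let $\overline{\Omega_y}$ be a smooth compact connected Riemannian manifold of dimension $d_y\ge1$, with interior $\Omega_y$ and possibly empty boundary. We set $\Omega=\Omega_x\times\Omega_y$ and $B_r=\{|x|<r\}$. Equation \eqref{eq:intro} carries Dirichlet conditions, and its spatial operator is the Friedrichs realization described in Section \ref{sec:operators}.

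\begin{definition}
Equation \eqref{eq:intro} is null-controllable from $\omega$ in time $T$ if each $f(0)\in L^2(\Omega)$ is driven to $f(T)=0$ by some $u\in L^2((0,T)\times\Omega)$. The infimum of such times is denoted by $T(\omega)\in[0,+\infty]$.
\end{definition}

For an open set $\omega\subset\Omega$, consider the horizontal slices $\omega^y=\{x:(x,y)\in\omega\}$. Let $\rho_r(y)$ be the inradius of $\omega^y\cap B_r$, equal to $0$ if this set is empty. The function $\rho_r$ is lower semicontinuous. With $\inf\emptyset=+\infty$ and $\dist(0,\emptyset)=+\infty$, we define
\begin{align*}
r_-(\omega)&=\inf\{r>0:\ \rho_r>0\text{ on a dense subset of }\Omega_y\},\\
R(\omega)&=\inf\{r>0:\ \rho_r>0\text{ almost everywhere}\}=\esssup_{y\in\Omega_y}\dist(0,\omega^y),\\
r_+(\omega)&=\inf\{r\in(0,1):\ \log\rho_r\in L^p(\Omega_y)\text{ for some }p>d_y\}.
\end{align*}
Clearly $r_-\le R\le r_+$. Our main result applies to every open set.

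\begin{theorem}\label{thm:ball}
Let $\Omega_x=B_1$. For every nonempty open set $\omega\subset\Omega$,
\[
\frac{r_-(\omega)^2}{4(1+\nu)}\le T(\omega)\le\frac{r_+(\omega)^2}{4(1+\nu)}.
\]
\end{theorem}

The two bounds agree under weak regularity assumptions.

\begin{corollary}\label{cor:formula}
Let $\Omega_x=B_1$. Then
\begin{align}\label{eq:formula}
T(\omega)=\frac{1}{4(1+\nu)}\esssup_{y\in\Omega_y}\dist(0,\omega^y)^2
\end{align}
for every nonempty open set $\omega$ satisfying one of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $\omega$ is a finite union of products $\omega_x^i\times\omega_y^i$ of open sets, and each $\partial\omega_y^i$ has measure zero.
\item $\omega=\tilde\omega\cap\Omega$, where $\tilde\omega$ is relatively open in $B_1\times\overline{\Omega_y}$ and $y\mapsto\dist(0,\tilde\omega^y)$ is finite and continuous on $\overline{\Omega_y}$.
\item $\overline{\Omega_y}$ is a semialgebraic submanifold of a Euclidean space (with any smooth metric), $\omega$ is semialgebraic, and $R(\omega)\ne1$.
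\end{enumerate}
\end{corollary}

Formula \eqref{eq:strip} is case (i) with a single product. For a different example, split $\Omega_y$ along a smooth hypersurface into two nonempty open sets $U_1,U_2$, and let $\omega_1,\omega_2\subset B_1$ be nonempty and open. Neither $\omega_1\times U_1$ nor $\omega_2\times U_2$ controls the equation in any time. Their union does, with minimal time $\max_i\dist(0,\omega_i)^2/(4(1+\nu))$, however far apart $\omega_1$ and $\omega_2$ are. Some assumption on the thickness of the slices is necessary for \eqref{eq:formula}: Remark \ref{rem:thin} gives an open set with $R(\omega)=0$ and $T(\omega)=+\infty$.

\begin{theorem}\label{thm:classical}
Theorem \ref{thm:ball} and Corollary \ref{cor:formula} hold for $\partial_tf-\partial_x^2f-x^2\Delta_yf=\one_\omega u$ on $(-1,1)\times\Omega_y$ with Dirichlet conditions, with $4(1+\nu)$ replaced by $2$.
\end{theorem}

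For a general cross-section, we introduce the Agmon distance measured inside $\Omega_x$,
\[
\dA(x)=\inf\Big\{\int_0^1|c(t)|\,|c'(t)|\,dt:\ c\text{ is a Lipschitz path in }\Omega_x\text{ from }0\text{ to }x\Big\}.
\]
We have $\dA(x)\ge|x|^2/2$, with equality if $[0,x]\subset\Omega_x$.

\begin{theorem}\label{thm:star}
For every nonempty open set $\omega_x\subset\Omega_x$,
\begin{align}\label{eq:star}
\frac{\inf_{\omega_x}\dA}{2(1+\nu)}\le T(\omega_x\times\Omega_y)\le\frac{\inf\{|x|^2:\ x\in\omega_x,\ [0,x]\subset\Omega_x\}}{4(1+\nu)}.
\end{align}
Moreover, \eqref{eq:strip} holds for every such $\omega_x$ if and only if $\overline{\Omega_x}$ is star-shaped with respect to $0$.
\end{theorem}

It was conjectured in \cite[Theorem 1.3]{V1} that \eqref{eq:strip} holds in every $\Omega_x$. The conjecture is thus true in smooth star-shaped domains, and false whenever $\overline{\Omega_x}$ is not star-shaped.

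\begin{remark}
We do not determine $T(\omega)$ when $r_-<r_+$, which includes the borderline case $R(\omega)=1$ of (iii), nor when the two sides of \eqref{eq:star} differ. We do not study null-controllability at the minimal time itself.
\end{remark}

\subsection{State of the art}

For the classical two-dimensional equation, Beauchard, Cannarsa and Guglielmi \cite{BCG} discovered that a positive time is needed to control from a strip. Its value was found in \cite{BMM,BDE,ABM}. Koenig \cite{K} showed that null-controllability fails in every time if $\omega$ misses a horizontal strip; see also \cite{L}. Duprez and Koenig \cite{DK}, and then Dard\'e, Koenig and Royer \cite{DKR}, treated non-rectangular sets. Their upper bounds use a cutoff across a path in $\omega$ that joins the bottom of the rectangle to its top. They obtain the exact time for bands between two graphs, and \cite{DK} exhibits sets for which it remained unknown. Theorem \ref{thm:classical} requires no such path.

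The closest recent work on non-product sets is that of Boulard, Hayat and Tr\'elat \cite{BHT}, on almost-Riemannian surfaces. They find the exact time when $\omega$ contains both sides of a thin collar around each singular circle. For sets with holes inside the collar they give a lower bound of the same type as ours, and an upper bound that requires one common level of $|x|$ to be observed for all $y$. In the flat model, Theorem \ref{thm:classical} closes this gap for regular sets. On the other hand, \cite{DKR,BHT} allow variable coefficients, which we do not.

For $d_x\ge2$, the exact internal control times known to us all concern vertical strips: in the ball \cite{DT,V2}, for annuli \cite{V1}, and in the whole space with thick measurable sets \cite{HWY}. For the singular equation, the existence of a minimal time goes back to \cite{CG,AT}. We know of no earlier result that gives null-controllability, even in large time, from the two-piece set described after Corollary \ref{cor:formula} when $d_x\ge2$ and $\omega_1,\omega_2$ are small balls far from each other.

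\subsection{Structure of the paper}

Section \ref{sec:strategy} introduces the operators, states a general upper bound and a general lower bound, and explains their proofs. Section \ref{sec:fourier} collects estimates for the Fourier components. The upper bound is proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}. The main results are deduced in Section \ref{sec:main}.

\section{Proof strategies}\label{sec:strategy}

\subsection{Operators of interest}\label{sec:operators}

We write $d=d_x$, and
\[
\sigma=|x|^2/2,\qquad\mu=2(1+\nu).
\]
Norms without a subscript are $L^2$ norms or the associated operator norms. Functions on $\Omega_x$ are extended by zero.

By Hardy's inequality, $q(u)=\int|\nabla u|^2+(\nu^2-\mathsf H)|x|^{-2}|u|^2$ is nonnegative on $C_c^\infty(\R^d\setminus\{0\})$. For $\xi\ge0$, let $\G_\xi$ and $\A_\xi$ be the Friedrichs operators of the form $q(u)+\xi^2\||x|u\|^2$ on $C_c^\infty(\Omega_x\setminus\{0\})$ and on $C_c^\infty(\R^d\setminus\{0\})$, respectively. For $d\ge3$, removing the origin does not change the form domain, so $\G_\xi$ is the operator of \cite{V2}.

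Let $\Lambda=\sqrt{-\Delta_y}$, with Dirichlet conditions, and let $(e_n)$ be an orthonormal basis with $\Lambda e_n=\xi_ne_n$. As in \cite{BCG}, we write $f=\sum f_n\otimes e_n$. The spatial operator of \eqref{eq:intro} is $\G=\bigoplus_n\G_{\xi_n}$. By duality \cite[Theorem 2.44]{C}, null-controllability in time $T$ is equivalent to
\begin{align}\label{eq:obs}
\|f(T)\|\le C\|f\|_{L^2((0,T)\times\omega)}\qquad\text{for all solutions }f(t)=e^{-t\G}f(0).
\end{align}

Let $Y$ run through an orthonormal basis of spherical harmonics, let $\ell$ denote the degree of $Y$, and set $\nu_\ell=(\nu^2+\ell(\ell+d-2))^{1/2}\ge\ell$. For $\xi>0$, the operator $\A_\xi$ has the orthonormal eigenbasis
\begin{align}\label{eq:basis}
\psi^\xi_{Y,k}(x)=c_{\ell,k}\,\xi^{(1+\nu_\ell)/2}|x|^{\nu_\ell+1-d/2}\,Y(x/|x|)\,L_k^{\nu_\ell}(2\xi\sigma)\,e^{-\xi\sigma},\qquad k\ge0.
\end{align}
Here $L_k^\alpha$ is the Laguerre polynomial and $c_{\ell,k}^2=2\,k!/\Gamma(k+\nu_\ell+1)$. The eigenvalues are $\mu_{\ell,k}\xi$, with $\mu_{\ell,k}=4k+2+2\nu_\ell$. The lowest one, $\mu\xi$, is simple.

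By the min-max principle, $\G_\xi$ has compact resolvent and $\G_\xi\ge\mu\xi$. Since $\G_0\ge\G_\xi-C\xi^2$, taking $\xi$ small shows that $\G_0$ is positive definite. Hence
\begin{align}\label{eq:dissipation}
\G\ge\mu\Lambda\qquad\text{and}\qquad\G\ge c>0.
\end{align}

\subsection{The upper bound: observation slice by slice}

A bounded Lipschitz function $\phi$ on $\R^d$ is called an \emph{admissible weight} if
\[
\phi\ge\phi(0)>0,\qquad|\nabla\phi|\le|x|\ \text{ a.e.},\qquad\phi<\sigma\ \text{ on }\partial\Omega_x.
\]

\begin{theorem}\label{thm:upper}
Let $0\le a<r<b$, let $\Gamma\subset\mathbb S^{d-1}$ be nonempty, open and connected, and assume that $D=\{a<|x|<b,\ x/|x|\in\Gamma\}\subset\Omega_x$. Assume that some admissible weight satisfies $\inf_D\phi>r^2/2$. Let $\omega\subset(D\cap B_r)\times\Omega_y$ be open, with $\log\rho_r\in L^p(\Omega_y)$ for some $p>d_y$. Then $T(\omega)\le r^2/(2\mu)$.
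\end{theorem}

After a short time $\tau$, only the modes with $\mu_{\ell,k}\le C/\tau$ matter, and the boundary of $\Omega_x$ is not felt in $D$. Similar splittings into slow and fast modes appear in \cite{HWY,BHT}. By \eqref{eq:basis}, each slow mode is built from a function $F(\sigma+\mu_{\ell,k}t,y)$, where $F(s)=e^{-s\Lambda}F(0)$. For the ground state, this is the toy model of \cite{K,DK}.

The new point is that, for \emph{fixed} $y$, these modes are waves in the $(t,\sigma)$ plane that travel at different speeds. They can be separated by explicit differential operators in $(t,\sigma)$, whatever the position of the slice $\omega^y$. Thus no cutoff in $y$ is needed. Slices that are too thin are handled by an iteration in the spirit of Domar \cite{D}.

This controls $e^{-\delta\Lambda}f(\tau)$, for $\delta$ slightly larger than $r^2/2$, by the observation plus a remainder. We remove the remainder by propagation of smallness and a telescoping argument as in \cite{M,PW}. Finally, \eqref{eq:dissipation} absorbs the factor $e^{-\delta\Lambda}$ in time $\delta/\mu$.

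\subsection{The lower bound: complex frequencies}

\begin{theorem}\label{thm:lower}
Let $\delta\in(0,+\infty]$ and let $U\subset\Omega_y$ be nonempty and open. If $\omega$ does not meet $\{\dA<\delta\}\times U$, then $T(\omega)\ge\delta/\mu$.
\end{theorem}

Following \cite{K,DKR}, we continue the ground state of $\G_\xi$ to complex $\xi$. Those papers then use Runge's theorem, which is tied to $d_y=1$. We use instead an explicit spectral multiplier and the finite speed of propagation of waves, as in \cite{CGT}.

\section{Uniform estimates for the Fourier components}\label{sec:fourier}

In this section, constants do not depend on $\xi$.

\subsection{Agmon estimates and comparison with the whole space}

The first lemma is a parabolic form of Agmon's estimate \cite{A}.

\begin{lemma}\label{lem:agmon}
Let $\xi\ge0$ and $A\in\{\G_\xi,\A_\xi\}$. If $\Phi(t,x)$ is bounded and Lipschitz, and $\partial_t\Phi+|\nabla\Phi|^2\le\xi^2|x|^2$, then $\|e^{\Phi(t)}e^{-tA}e^{-\Phi(0)}\|\le1$. Moreover, if $P$ is a first-order operator with coefficients in $C_c^\infty(\Omega_x\setminus\{0\})$, then for all $t>0$,
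\begin{align}\label{eq:agmon}
\|\one_{\Omega_x}e^{\xi\sigma}e^{-tA}\|\le e^{C/t},\qquad\|e^{\xi\sigma}Pe^{-tA}\|\le C(1+\xi)e^{C/t}.
\end{align}
\end{lemma}

\begin{proof}
Multiplication by a bounded real Lipschitz function $\psi$ preserves the form domain, and for $u\in D(A)$,
\begin{align}\label{eq:ims}
\operatorname{Re}\langle Au,\psi^2u\rangle=q(\psi u)+\int\big(\xi^2|x|^2\psi^2-|\nabla\psi|^2\big)|u|^2.
\end{align}
Taking $\psi=e^{\Phi(t)}$ and using $q\ge0$, we see that $\|e^{\Phi(t)}e^{-tA}g\|$ is nonincreasing.

The function $\Phi=\xi\tanh(2\xi t)\min(\sigma,\sup_{\Omega_x}\sigma)$ satisfies the assumption, and $\xi\tanh(2\xi t)\ge\xi-1/t$. This gives the first bound in \eqref{eq:agmon}. Since $\|Ae^{-tA/2}\|\le1/t$, we also get $\|\one_{\Omega_x}e^{\xi\sigma}Ae^{-tA}\|\le Ce^{C/t}$. The second bound now follows from \eqref{eq:ims} with $\psi=\eta e^{\xi\sigma}$, where $\eta\in C_c^\infty(\Omega_x\setminus\{0\})$ equals $1$ on the support of the coefficients of $P$.
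\end{proof}

For $K>0$, let $\Pi_K=\one_{[0,K\xi]}(\A_\xi)$ if $\xi>0$, and $\Pi_K=0$ if $\xi=0$.

\begin{proposition}\label{prop:comparison}
Let $\phi$ be an admissible weight and $T>0$. For $\xi\ge0$, $0<\tau\le t\le T$ and $K\ge\tau^{-1}\sup\phi$,
\[
\big\|e^{\xi\phi}\big(e^{-t\G_\xi}-e^{-t\A_\xi}\Pi_K\big)\big\|_{L^2(\Omega_x)\to L^2(\Omega_x)}\le C(1+\xi)e^{C/\tau}.
\]
\end{proposition}

\begin{proof}
Since $\|e^{\xi\phi}e^{-t\A_\xi}(1-\Pi_K)\|\le1$, it is enough to compare the two semigroups. Choose $\chi\in C_c^\infty(\Omega_x;[0,1])$ equal to $1$ near the compact set $\{x\in\overline{\Omega_x}:\phi\ge\sigma\}$, which contains $0$. Let $P=[-\Delta,\chi]$. On the supports of $1-\chi$ and of $P$ in $\Omega_x$, we have $\phi(0)\le\phi\le\sigma$. Differentiating $s\mapsto e^{-(t-s)\G_\xi}\chi e^{-s\A_\xi}$ gives, in $\Omega_x$,
\[
e^{-t\A_\xi}-e^{-t\G_\xi}=(1-\chi)e^{-t\A_\xi}-e^{-t\G_\xi}(1-\chi)+\int_0^te^{-(t-s)\G_\xi}Pe^{-s\A_\xi}\,ds.
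\]
We multiply by $e^{\xi\phi}$. The first term is bounded by \eqref{eq:agmon}. For $s\ge t/2$, the integrand has norm at most
\[
\|e^{\xi\phi}e^{-(t-s)\G_\xi}e^{-\xi\phi}\|\,\|e^{\xi\sigma}Pe^{-s\A_\xi}\|\le C(1+\xi)e^{C/t}.
\]
For $s\le t/2$, set $t'=(t-s)/2$. Using $\phi\le\phi(0)+\sigma$ and taking an adjoint, we find
\[
\|e^{\xi\phi}e^{-2t'\G_\xi}P\|\le\|e^{\xi\sigma}e^{-t'\G_\xi}\|\;e^{\xi\phi(0)}\|P^*e^{-t'\G_\xi}\|\le\|e^{\xi\sigma}e^{-t'\G_\xi}\|\,\|e^{\xi\sigma}P^*e^{-t'\G_\xi}\|,
\]
and \eqref{eq:agmon} applies. The same argument, with $1-\chi$ in place of $P$, bounds the second term.
\end{proof}

\subsection{Propagation of smallness through the singularity}

We use the following classical result as a black box. It is obtained by chaining the local interpolation inequalities of Lebeau and Robbiano \cite[Section 3]{LR} (see also \cite[Section 5]{LRL}) and applying elliptic regularity.

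\begin{proposition}\label{prop:LR}
Let $X$ be a smooth connected Riemannian manifold, possibly non-compact and with boundary. Let $\mathcal L$ be a second-order operator on $X$ with smooth real coefficients and positive definite principal symbol. Let $X_0\subset X$ be nonempty and open, and let $X_1\subset X$ be compact. There exist $C>0$ and $\theta\in(0,1)$ such that every smooth solution of $\partial_z^2V=\mathcal LV$ in $(-1,1)\times X$, odd in $z$ and vanishing on $(-1,1)\times\partial X$, satisfies
\[
\sup_{|z|\le1/2}\|\partial_zV(z)\|_{H^1(X_1)}\le C\|\partial_zV(0)\|_{L^2(X_0)}^\theta\|V\|_{L^2((-1,1)\times X)}^{1-\theta}.
\]
\end{proposition}

It does not apply at $x=0$. The next lemma allows us to cross this point.

\begin{lemma}\label{lem:uncertainty}
If $u\in L^2(\R^d)$ is supported in $B_{r_0}$ and $\xi,\lambda\ge0$, then
\[
\|u\|\le2e^{\xi r_0^2/2+r_0\lambda}\|\one_{[\lambda^2,\infty)}(\A_\xi)u\|.
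\]
\end{lemma}

\begin{proof}
Let $\alpha\ge0$, and consider polynomials of degree at most $n$ in $L^2(\R_+,s^\alpha e^{-s}ds)$. The shift $S$ defined by $SL_k^\alpha=L_{k-1}^\alpha$ and $SL_0^\alpha=0$ is a contraction, because $\|L_k^\alpha\|^2=\Gamma(k+\alpha+1)/k!$ is nondecreasing in $k$. Since $\partial_s=-(S+\dots+S^n)$ and $S^{n+1}=0$, we get, for $j\ge1$,
\[
\|\partial_s^j\|\le\sum_{i=j}^n\binom{i-1}{j-1}=\binom nj\le\frac{n^j}{j!}.
\]
For such a polynomial $p$ and $s_0>0$, Taylor's formula then yields
\[
\|p\|\le\sum_{j\ge0}\frac{(ns_0)^j}{j!^2}\,\|p(\cdot+s_0)\|\le e^{2\sqrt{ns_0}}\,e^{s_0/2}\,\|\one_{(s_0,\infty)}p\|.
\]

Let $\xi>0$ and write $u=u_1+u_2$, with $u_2=\one_{[\lambda^2,\infty)}(\A_\xi)u$. By \eqref{eq:basis}, each angular component of $u_1$ corresponds to a polynomial in $s=\xi|x|^2$ of degree $n\le\lambda^2/(4\xi)$. Taking $s_0=\xi r_0^2$, we obtain $\|u_1\|\le e^{\xi r_0^2/2+r_0\lambda}\|u_1\|_{L^2(|x|>r_0)}$. As $u_1=-u_2$ outside $B_{r_0}$, the lemma follows for $\xi>0$.

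When $\xi\downarrow0$, the forms decrease and $\A_\xi\to\A_0$ in the strong resolvent sense. The spectral measures of $u$ therefore converge weakly. Since $[\lambda^2,\infty)$ is closed, the inequality passes to the limit.
\end{proof}

\begin{proposition}\label{prop:interpolation}
Let $O\subset\Omega_x$ be nonempty and open. There exist $C>0$ and $\theta\in(0,1)$ such that, for every $\xi\ge0$ and every finite sum $v$ of eigenfunctions of $\G_\xi$,
\[
\|v\|\le Ce^{C\xi}\,\|v\|_{L^2(O)}^\theta\,\big\|e^{\sqrt{\G_\xi}}v\big\|^{1-\theta}.
\]
\end{proposition}

\begin{proof}
Fix $r_0\le1/4$ with $\overline{B_{r_0}}\subset\Omega_x$. Set $E_0=\|e^{\sqrt{\G_\xi}}v\|$ and $w(z)=\cosh(z\sqrt{\G_\xi})v$. We apply Proposition \ref{prop:LR} on $X=(\overline{\Omega_x}\setminus\{0\})\times(-1,1)^2$, with
\[
\mathcal L=-\Delta_x-(1+|x|^2)\partial_{y_1}^2-\partial_{y_2}^2+\frac{\nu^2-\mathsf H}{|x|^2},\qquad V=e^{i\xi y_1+\xi y_2}\,\frac{\sinh(z\sqrt{\G_\xi})}{\sqrt{\G_\xi}}v.
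\]
This gives
\[
E_1:=\sup_{|z|\le1/2}\|w(z)\|_{H^1(\Omega_x\setminus B_{r_0/2})}\le Ce^{C\xi}\|v\|_{L^2(O)}^\theta E_0^{1-\theta}.
\]
Let $\chi\in C_c^\infty(B_{r_0};[0,1])$ equal $1$ on $B_{r_0/2}$. Then $u=\chi w$ solves $u''=\A_\xi u+g$ with $u'(0)=0$, and $\|g(z)\|\le CE_1$ for $|z|\le1/2$. By Duhamel's formula,
\[
u(0)=\frac1{\cosh(\sqrt{\A_\xi}/2)}\,u(1/2)-\int_0^{1/2}\frac{\sinh((1/2-z)\sqrt{\A_\xi})}{\sqrt{\A_\xi}\cosh(\sqrt{\A_\xi}/2)}\,g(z)\,dz.
\]
Hence $\|\one_{[\lambda^2,\infty)}(\A_\xi)u(0)\|\le2e^{-\lambda/2}E_0+CE_1$. Lemma \ref{lem:uncertainty} gives $\|v\|\le Ce^\xi(e^{-\lambda/4}E_0+e^{\lambda/4}E_1)$ for all $\lambda\ge0$. If $E_1\le E_0$ we optimize in $\lambda$, and otherwise we use $\|v\|\le E_0$. In both cases $\|v\|\le Ce^\xi\sqrt{E_0E_1}$.
\end{proof}

\subsection{The ground state at complex frequencies}

For complex $\xi$, we set $\G_\xi=\G_0+\xi^2|x|^2$.

\begin{proposition}\label{prop:complex}
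Let $\vartheta\in(0,\pi/2)$ and $\Sigma=\{|\arg\xi|\le\vartheta\}$. There exist $\xi_*>0$ and functions $u_\xi(t)\in L^2(\Omega_x)$, $t\ge0$, which are holomorphic in $\xi\in\Sigma\cap\{|\xi|\ge\xi_*\}$ and bounded uniformly in $(t,\xi)$, with the following properties for real $\xi\ge\xi_*$.
\begin{enumerate}[label=(\roman*)]
\item $u_\xi(t)=e^{-t\lambda_\xi}u_\xi(0)$, where $\G_\xi u_\xi(0)=\lambda_\xi u_\xi(0)$, $\|u_\xi(0)\|\ge c>0$, and $\lambda_\xi/\xi\to\mu$ as $\xi\to\infty$.
\item $\|e^{\kappa\xi\dA}u_\xi(t)\|\le C_\kappa$ for every $\kappa\in(0,1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the form domain of $\A_1$. It is compactly embedded in $L^2(\R^d)$. For $\operatorname{Re}w>0$, the form $w^{-1}q(u)+w\||x|u\|^2$ is coercive on $\mathcal V$. It defines an operator $J_w$ whose inverse is compact and holomorphic in $w$. By dilation, $J_{tw}$ is unitarily equivalent to $J_w$ for $t>0$. The eigenvalues are thus locally the roots of a holomorphic polynomial that is constant along rays, so they do not depend on $w$; this is the argument of \cite{AC}. Hence $J_w$ has the same spectrum $\{\mu_{\ell,k}\}$ as $J_1=\A_1$. Fix $\eta\in(0,\mu\cos\vartheta)$ smaller than the gap between $\mu$ and the rest of this spectrum.

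Let $\xi\in\Sigma$ and $w=\xi/|\xi|$. The dilation of ratio $|\xi|^{1/2}$ turns $\xi^{-1}\G_\xi$ into the operator of the same form, restricted to the closure $\mathcal V_{|\xi|}$ of $C_c^\infty(|\xi|^{1/2}\Omega_x\setminus\{0\})$ in $\mathcal V$. Let $R_\xi$ be its inverse, viewed as an operator on $L^2(\R^d)$. By C\'ea's lemma,
\[
\|R_\xi g-J_w^{-1}g\|_{\mathcal V}\le C\dist_{\mathcal V}(J_w^{-1}g,\mathcal V_{|\xi|}).
\]
The distance to $\mathcal V_{|\xi|}$ tends to $0$ pointwise on $\mathcal V$, hence uniformly on the precompact set $\{J_w^{-1}g:\|g\|\le1,\ w\in\Sigma,\ |w|=1\}$. Thus $\|R_\xi-J_w^{-1}\|\to0$ as $|\xi|\to\infty$ in $\Sigma$. It follows that $(z-\xi^{-1}\G_\xi)^{-1}$ exists and is uniformly bounded for $|z-\mu|=\eta$ and large $\xi\in\Sigma$. We define
\[
u_\xi(t)=\frac1{2\pi i}\oint_{|z-\mu|=\eta}e^{-t\xi z}(z-\xi^{-1}\G_\xi)^{-1}\big(\xi^{d/4}e^{-\xi|x|^2}\big)\,dz.
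\]
This is holomorphic, and it is bounded because $\operatorname{Re}(\xi z)\ge0$ on the contour.

For real $\xi\to\infty$, the dilated Riesz projections converge in norm to the rank-one projection onto the ground state of $\A_1$. This ground state is positive, hence not orthogonal to $e^{-|x|^2}$. This proves (i).

The function $\dA$ is Lipschitz, with $|\nabla\dA|\le|x|$ and $\dA\le C|x|^2$. So Lemma \ref{lem:agmon} applies to $\Phi=\kappa\xi\min(1,c_\kappa\xi t)\,\dA$ if $c_\kappa>0$ is small. At time $t=1/(c_\kappa\xi)$, it gives $\|e^{\kappa\xi\dA}u_\xi(0)\|\le e^{\lambda_\xi/(c_\kappa\xi)}\|u_\xi(0)\|$, which proves (ii).
\end{proof}

\section{Observability from slices: proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Reduction to a short-time estimate}

Fix $T>r^2/(2\mu)$. Set $\delta_j=r^2/2+j\eps$ for $0\le j\le3$, and choose $\eps,\tau_0\in(0,1)$ such that
\begin{align}\label{eq:parameters}
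\eps<\phi(0),\qquad\delta_3<\min\big(\inf_D\phi,\ b^2/2\big),\qquad\delta_3\le\mu(T-4\tau_0).
\end{align}
Let $T'=T-\tau_0$. By density, it suffices to consider $f(t)=e^{-t\G}f(0)$ with $f(0)$ a finite sum of product eigenfunctions of $\G$. We set
\[
\N_\delta(t)=\|e^{-\delta\Lambda}f(t)\|,\qquad\Obs=\|f\|_{L^2((0,T')\times\omega)},\qquad M=\Obs+\N_{\delta_3}(0).
\]
The quantity $\N_\delta(t)$ is nonincreasing in $t$ and log-convex in $\delta$. For $\tau\in(0,\tau_0]$, the notation $A\lesssim B$ means $A\le\exp(C\tau^{-C})B$, with $C$ independent of $\tau$ and $f$.

\begin{proposition}\label{prop:step}
There exists $\theta\in(0,1)$ such that $\N_{\delta_3}(3\tau)\lesssim\Obs^\theta M^{1-\theta}$ for all $\tau\in(0,\tau_0]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $E$ be any number larger than $\|f\|_{L^2((0,T)\times\omega)}$, and set $\Theta(t)=\log(1+\N_{\delta_3}(t)/E)$. For $t\in[0,\tau_0]$, Proposition \ref{prop:step} applied to $f(t+\cdot)$ gives
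\[
\Theta(t+3\tau)\le C\tau^{-C}+(1-\theta)\Theta(t).
\]
Choose $\kappa\in(0,1)$ with $(1-\theta)\kappa^{-C}<1$, and let $t_j=\tau_0\kappa^j$. Then $\Theta(t_j)\le C'\kappa^{-Cj}+(1-\theta)\Theta(t_{j+1})$. Since $\Theta$ is bounded, iterating shows that $\Theta(\tau_0)\le C''$, with $C''$ independent of $f$ and $E$. By \eqref{eq:dissipation} and \eqref{eq:parameters}, $\|f(T)\|\le\N_{\delta_3}(\tau_0)\le e^{C''}E$. This is \eqref{eq:obs}.
\end{proof}

\subsection{The slow modes}

Fix $\tau\in(0,\tau_0]$, and set $K=\tau^{-1}\max(2,\sup\phi)$ and $N=\lceil3K^3\rceil$. Define
\[
h(t)=\sum_n\big(e^{-t\A_{\xi_n}}\Pi_Kf_n(0)\big)\otimes e_n.
\]
Proposition \ref{prop:comparison} and \eqref{eq:parameters} give, for $\tau\le t\le T$,
\begin{align}\label{eq:remainder}
\|f(t)-h(t)\|_{L^2(D\times\Omega_y)}+\|e^{-\delta_2\Lambda}(f(t)-h(t))\|_{L^2(\Omega)}\lesssim\N_{\delta_3}(0).
\end{align}
As $\omega\subset D\times\Omega_y$, it follows that
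\begin{align}\label{eq:m}
m(y):=\|h(\cdot,\cdot,y)\|_{L^2((\tau,T')\times\omega^y)}\qquad\text{satisfies}\qquad\|m\|_{L^2(\Omega_y)}\lesssim M.
\end{align}

We call $(Y,k)$ a slow mode if $\mu_{\ell,k}\le K$. There are at most $CK^d$ of them, and they satisfy $k,\ell,\nu_\ell\le K$. For each slow mode, let
\[
F_{Y,k}(s,y)=\sum_{\xi_n>0}\xi_n^{(1+\nu_\ell)/2}\langle f_n(0),\psi^{\xi_n}_{Y,k}\rangle\,e^{-s\xi_n}e_n(y),\qquad s\in\R.
\]
For a polynomial $P=\sum p_iX^i$, we write $P(\sigma\partial_s)=\sum p_i\sigma^i\partial_s^i$. By \eqref{eq:basis},
\begin{align}\label{eq:h}
\begin{aligned}
h(t,x,y)&=\sum_Y|x|^{\nu_\ell+1-d/2}\,Y(x/|x|)\,g_Y(t,\sigma,y),\\
g_Y(t,\sigma,y)&=\sum_kc_{\ell,k}\big[L_k^{\nu_\ell}(-2\sigma\partial_s)F_{Y,k}\big](\sigma+\mu_{\ell,k}t,y),
\end{aligned}
\end{align}
where the sums run over the slow modes. The numbers $c_{\ell,k}^{\pm1}$, $\|Y\|_{L^\infty}$ and the coefficients of $L_k^{\nu_\ell}$ are bounded by $(CK)^{CK}\lesssim1$.

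We fix a Gevrey probability density $\beta\in C_c^\infty(0,1)$ with $|\beta^{(j)}|\le C^{j+1}j!^{3/2}$. Its rescaled copy on an interval $J$ is a probability density $\beta_J$ with
\begin{align}\label{eq:gevrey}
|\beta_J^{(j)}|\le(C/|J|)^{j+1}j!^{3/2}.
\end{align}

We will use two lemmas, which are proved in Section \ref{sec:technical}. The first one recovers each slow mode from a single slice.

\begin{lemma}\label{lem:slice}
Let $\sigma_*\le\delta_0$ and $y\in\Omega_y$. Assume that $\omega^y\cap\{\sigma<\sigma_*\}$ contains a ball of radius $\rho\le1$. For every slow mode and every smooth function $\zeta$ supported in $[\sigma_*+\mu_{\ell,k}\tau,\ \delta_3+3\mu_{\ell,k}\tau]$,
\[
\Big|\int\zeta(s)\,\partial_s^NF_{Y,k}(s,y)\,ds\Big|\le(2/\rho)^{C\tau^{-C}}\,\|\zeta\|_{C^{2N}}\,m(y).
\]
\end{lemma}

The second one removes the dependence on $\rho$.

\begin{lemma}\label{lem:domar}
Let $0\le w\in L^p(\Omega_y)$ with $p>d_y$, and let $Q\ge1$ and $m\in L^2(\Omega_y)$. Suppose that $Z(s)=e^{-(s-s_0)\Lambda}Z(s_0)$ satisfies $|Z(s,\cdot)|\le e^{Qw}m$ a.e., for all $s\in[s_0,s_0+\eps]$. Then $\|Z(s_0+\eps)\|\le\exp(CQ^C)\|m\|$, where $C$ depends only on $\Omega_y$, $w$, $p$ and $\eps$.
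\end{lemma}

\subsection{Proof of Proposition \ref{prop:step}}

\textit{First step: a bound with remainder.} We show that
\begin{align}\label{eq:first}
\N_{\delta_2}(\tau)\lesssim M.
\end{align}
Fix a slow mode, and write $F=F_{Y,k}$ and $\mu'=\mu_{\ell,k}$. Set
\[
Z(s)=\int\beta_{(s,s+\eps)}(s')\,\partial_s^NF(s')\,ds'=(-\Lambda)^N\Big(\int\beta_{(0,\eps)}(s')e^{-s'\Lambda}\,ds'\Big)F(s).
\]
Let $s_0=\delta_0+\mu'\tau$ and $s\in[s_0,s_0+\eps]$. Lemma \ref{lem:slice} with $\sigma_*=\delta_0$, together with \eqref{eq:gevrey}, gives $|Z(s,y)|\le e^{Qw(y)}m(y)$ for almost every $y$. Here $Q=C\tau^{-C}$ and $w=\log(4/\min(\rho_r,1))\in L^p(\Omega_y)$. By Lemma \ref{lem:domar} and \eqref{eq:m},
\[
\|\Lambda^NF(\delta_2+\mu'\tau)\|\le\|Z(s_0+\eps)\|\lesssim M.
\]
The coefficient of $e^{-\delta_2\Lambda}h(\tau)$ on $\psi^{\xi_n}_{Y,k}\otimes e_n$ is $\xi_n^{-(1+\nu_\ell)/2}\langle F(\delta_2+\mu'\tau),e_n\rangle$, and the positive $\xi_n$ are bounded away from $0$. Summing over the slow modes, we get $\|e^{-\delta_2\Lambda}h(\tau)\|\lesssim M$. With \eqref{eq:remainder}, this proves \eqref{eq:first}.

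\medskip
\textit{Second step: transmutation to an elliptic equation.} We use a transmutation in the spirit of \cite{EZ}, with a kernel given by Tychonoff's series. Let $\beta_\tau=\beta_{(2\tau,3\tau)}$ and
\[
\mathsf k(t,z)=\sum_{j\ge0}\beta_\tau^{(j)}(t)\frac{z^{2j+1}}{(2j+1)!},\qquad|z|\le1.
\]
By \eqref{eq:gevrey}, $(i+j)!\le2^{i+j}i!\,j!$ and $(2j)!\ge j!^2$, we have
\[
|\partial_t^i\mathsf k|\le(C/\tau)^{i+1}i!^{3/2}\sum_j\frac{(C/\tau)^j}{\sqrt{j!}}\le(C/\tau)^{i+1}i!^{3/2}e^{C/\tau^2}.
\]
Hence $\|\mathsf k(\cdot,z)\|_{C^{3N}}\lesssim1$. Define
\begin{align}\label{eq:v}
v=\int\beta_\tau^{(N)}(t)f(t)\,dt=\G^N\int\beta_\tau(t)f(t)\,dt,\qquad V(z)=\int\partial_t^N\mathsf k(t,z)f(t)\,dt=\frac{\sinh(z\sqrt\G)}{\sqrt\G}v.
\end{align}
Then $V$ is odd, $\partial_z^2V=\G V$, $\partial_zV(0)=v$, and $\|v\|_{L^2(\omega)}\lesssim\Obs$.

Fix once and for all a box $B(x_0,2\rho_0)\times I\subset\omega$, with $\rho_0\le1$ and $I$ nonempty, open and connected. Set $\sigma_*=(|x_0|+\rho_0)^2/2<\delta_0$, and let $W=W_1\cup W_2$, where
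\[
W_1=\big(D\cap\{\sigma_*<\sigma<\delta_3\}\big)\times I,\qquad W_2=\big(D\cap\{\delta_2<\sigma<\delta_3\}\big)\times\overline{\Omega_y}.
\]
The set $W$ is connected, it meets $\omega$, and $\G$ is elliptic on it. We claim that
\begin{align}\label{eq:W}
\|V\|_{L^2((-1,1)\times W)}\lesssim M.
\end{align}

On $W_2$, \eqref{eq:agmon} and \eqref{eq:first} give $\|f(t)\|_{L^2(W_2)}\le e^{C/\tau}\N_{\delta_2}(\tau)\lesssim M$ for $t\ge2\tau$, which suffices.

On $W_1$, \eqref{eq:remainder} allows us to replace $f$ by $h$ in the definition of $V$. By \eqref{eq:h}, the result is a sum of $\lesssim1$ terms, with coefficients $\lesssim1$, of the form
\[
\int\partial_t^N\mathsf k(t,z)\,\partial_s^iF(\sigma+\mu't,y)\,dt=\pm(\mu')^{N-1}\int\zeta^{(i)}(s)\,\partial_s^NF(s,y)\,ds,\qquad0\le i\le K.
\]
Here $\zeta(s)=\mathsf k((s-\sigma)/\mu',z)$ is supported in $[\sigma+2\mu'\tau,\sigma+3\mu'\tau]$, with $\sigma_*<\sigma<\delta_3$. Lemma \ref{lem:slice}, applied with the ball $B(x_0,\rho_0)$, shows that each term is $\lesssim m(y)$. Now \eqref{eq:W} follows from \eqref{eq:m}.

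\medskip
\textit{Third step: propagation of smallness.} Fix a ball $O$ with $\overline O\subset D\cap\{\delta_2<\sigma<\delta_3\}$. We apply Proposition \ref{prop:LR} with $X=W$, $X_0=W\cap\omega$ and $X_1=\overline O\times\overline{\Omega_y}$. These sets do not depend on $\tau$. By \eqref{eq:W}, for some fixed $\theta_1\in(0,1)$,
\begin{align}\label{eq:small}
\|v\|_{L^2(O\times\Omega_y)}\lesssim\Obs^{\theta_1}M^{1-\theta_1}.
\end{align}
Next, \eqref{eq:v} and $\G\ge c$ give
\[
\|f_n(3\tau)\|\le c^{-N}\|v_n\|,\qquad\big\|e^{\sqrt{\G_{\xi_n}}}v_n\big\|\le\sup_{\lambda\ge0}\big(\lambda^Ne^{\sqrt\lambda-2\tau\lambda}\big)\|f_n(0)\|\lesssim\|f_n(0)\|.
\]
By Proposition \ref{prop:interpolation}, there are constants $C_2>0$ and $\theta_2\in(0,1)$ such that
\[
\|f_n(3\tau)\|\lesssim e^{C_2\xi_n}\|v_n\|_{L^2(O)}^{\theta_2}\|f_n(0)\|^{1-\theta_2}.
\]
Set $\delta_*=\delta_3+C_2$. Summing over $n$ with H\"older's inequality and using \eqref{eq:small}, we obtain
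\begin{align}\label{eq:weak}
\N_{\delta_*}(3\tau)\lesssim\|v\|_{L^2(O\times\Omega_y)}^{\theta_2}\N_{\delta_3}(0)^{1-\theta_2}\lesssim\Obs^{\theta_1\theta_2}M^{1-\theta_1\theta_2}.
\end{align}

\textit{Conclusion.} Write $\delta_3=(1-\theta_3)\delta_2+\theta_3\delta_*$ with $\theta_3\in(0,1)$. By log-convexity and monotonicity,
\[
\N_{\delta_3}(3\tau)\le\N_{\delta_2}(\tau)^{1-\theta_3}\N_{\delta_*}(3\tau)^{\theta_3}.
\]
Inserting \eqref{eq:first} and \eqref{eq:weak} proves the proposition with $\theta=\theta_1\theta_2\theta_3$.\qed

\subsection{Proof of the technical lemmas}\label{sec:technical}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
The point $y$ is fixed, and we omit it.

\textit{Angular separation.} The ball does not contain $0$. It therefore contains a set $\{\sigma\in J,\ x/|x|\in\mathcal C\}$, where $J\subset(c\rho^2,\sigma_*)$ is an interval of length $c\rho^2$ and $\mathcal C$ is a spherical cap of radius $c\rho$. Every spherical polynomial $S$ of degree at most $K$ satisfies the Remez-type inequality
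\[
\|S\|_{L^2(\mathbb S^{d-1})}\le(CK/\rho)^{CK}\|S\|_{L^2(\mathcal C)}.
\]
Indeed, $S$ is a trigonometric polynomial of degree at most $K$ on each great circle. Lagrange interpolation on the great circles through the center of $\mathcal C$ bounds $\sup|S|$ by $(CK/\rho)^{CK}$ times the supremum on the cap of half the radius. Bernstein's inequality $|\nabla S|\le K\sup|S|$ then converts the latter into the $L^2(\mathcal C)$ norm, at a cost of the same form. Applying this to \eqref{eq:h} for each $(t,\sigma)$, we find
\begin{align}\label{eq:angular}
\|g_Y\|_{L^2((\tau,T')\times J)}\le(CK/\rho)^{CK}m(y).
\end{align}

\textit{Separation of the speeds.} Consider a finite sum
\begin{align}\label{eq:waves}
g(t,\sigma)=\sum_j\big[P_j(\sigma\partial_s)F_j\big](\sigma+\kappa_jt),
\end{align}
where the $\kappa_j>0$ are distinct, the $F_j$ are smooth, and $P_j$ has degree $d_j$ and leading coefficient $p_j$. Let $X_j=\partial_\sigma-\kappa_j^{-1}\partial_t$. These operators commute, $X_j\sigma=1$, and
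\[
X_j\big[F(\sigma+\kappa_kt)\big]=(1-\kappa_k/\kappa_j)F'(\sigma+\kappa_kt).
\]
Hence $X_j^{d_j+1}$ annihilates the $j$-th term of \eqref{eq:waves}, while $X_k^{d_k}$ maps the $k$-th term to $d_k!\,p_kF_k^{(d_k)}(\sigma+\kappa_kt)$. If $N\ge N_0:=\sum_j(d_j+1)-1$, we conclude that
\begin{align}\label{eq:separation}
\partial_\sigma^{N-N_0}X_k^{d_k}\prod_{j\ne k}X_j^{d_j+1}\,g=d_k!\,p_k\prod_{j\ne k}\Big(1-\frac{\kappa_k}{\kappa_j}\Big)^{d_j+1}F_k^{(N)}(\sigma+\kappa_kt).
\end{align}

We apply this to $g=g_Y$. Then $\kappa_j=\mu_{\ell,j}\in[1,K]$, $d_j=j$, $d_k!\,p_k=2^kc_{\ell,k}$ and $N_0\le N$. Moreover $|1-\kappa_k/\kappa_j|\ge1/K$ for $j\ne k$. Multiply \eqref{eq:separation} by $\beta_J(\sigma)\zeta(\sigma+\kappa_kt)$ and integrate in $(t,\sigma)$. This test function is supported in $[\tau,T']\times J$, because $J\subset(0,\sigma_*)$ and, by \eqref{eq:parameters}, $\delta_3+3\kappa_k\tau\le\kappa_kT'$. On the right-hand side,
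\[
\iint\beta_J(\sigma)\,(\zeta F_k^{(N)})(\sigma+\kappa_kt)\,dt\,d\sigma=\kappa_k^{-1}\int\zeta F_k^{(N)}\,ds.
\]
On the left-hand side we integrate by parts $N$ times. This gives
\[
\Big|\int\zeta F_k^{(N)}\,ds\Big|\le(CK)^{CN}\|\beta_J\|_{C^N}\|\zeta\|_{C^N}\|g_Y\|_{L^2((\tau,T')\times J)},
\]
and we conclude with \eqref{eq:gevrey} and \eqref{eq:angular}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:domar}]
By subordination, the standard bound on the heat kernel of $\Omega_y$ gives $\|e^{-s\Lambda}\|_{L^2\to L^\infty}\le Cs^{-d_y/2}$ for $0<s\le1$. Let $A\ge1$. For $j\ge0$, set
\[
E_j=\{Qw>A+j\},\qquad\eta_j=C_1\Big(\frac Q{A+j}\Big)^{p/d_y}.
\]
Since $p>d_y$, we can choose $A\le CQ^C$ such that $\sum_j\eta_j\le\eps$. By Chebyshev's inequality, $|E_j|\le C(Q/(A+j))^p$. If $C_1$ was chosen large enough, it follows that $\|\one_{E_j}e^{-\eta_j\Lambda}\|\le e^{-2}$.

Let $t_j=s_0+\eps-\sum_{i<j}\eta_i$. We use the assumption outside $E_j$, and $Z(t_j)=e^{-\eta_j\Lambda}Z(t_{j+1})$ on $E_j$. This gives
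\[
\|Z(t_j)\|\le e^{A+j}\|m\|+e^{-2}\|Z(t_{j+1})\|.
\]
As $\|Z(t_j)\|\le\|Z(s_0)\|$, iterating yields $\|Z(t_0)\|\le2e^A\|m\|$.
\end{proof}

\section{The lower bound: proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $T<\delta/\mu$ and fix $s\in(\mu T,\delta)$. Let $a=\sum a_ne_n$ be the indicator function of a small ball of $\Omega_y$, such that the closed $L$-neighborhood of $\supp a$ lies in $U$ for some $L>0$. Since $a$ is not smooth,
\begin{align}\label{eq:rough}
\sum_ne^{c\xi_n}|a_n|^2=+\infty\qquad\text{for every }c>0.
\end{align}
Choose $\vartheta\in(0,\pi/2)$ with $L\sin\vartheta>s\cos\vartheta$, and then $\gamma>1$ with $\gamma\vartheta<\pi/2$. Let $\xi_*$ and $u_\xi$ be given by Proposition \ref{prop:complex}. Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,\xi_*+1]$ and equal $1$ on $[\xi^*,\infty)$, where $\xi^*=\xi_*+2$. For $\eps\in(0,1)$, define
\[
m_\eps(t,\xi)=\chi(\xi)\,e^{s\xi-\eps\xi^\gamma}u_\xi(t)\in L^2(\Omega_x),\qquad f_\eps(t)=\sum_na_n\,m_\eps(t,\xi_n)\otimes e_n.
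\]
By Proposition \ref{prop:complex}(i), $f_\eps(t)=e^{-t\G}f_\eps(0)$ with $f_\eps(0)\in L^2(\Omega)$. We show that these solutions violate \eqref{eq:obs}.

\medskip
\textit{The final state.} We have
\[
\|f_\eps(T)\|^2\ge c\sum_{\xi_n\ge\xi^*}e^{2(s\xi_n-T\lambda_{\xi_n})-2\eps\xi_n^\gamma}|a_n|^2.
\]
Since $\lambda_\xi/\xi\to\mu$ and $s>\mu T$, \eqref{eq:rough} shows that $\|f_\eps(T)\|\to\infty$ as $\eps\to0$.

\medskip
\textit{The observation on $\{\dA\ge\delta\}\times\Omega_y$.} This set is empty if $\delta=+\infty$. Otherwise, Proposition \ref{prop:complex}(ii) with $\kappa=s/\delta$ gives $\|m_\eps(t,\xi)\|_{L^2(\dA\ge\delta)}\le C$. Thus $\|f_\eps(t)\|_{L^2(\{\dA\ge\delta\}\times\Omega_y)}\le C\|a\|$, uniformly in $t$ and $\eps$.

\medskip
\textit{The observation on $\Omega_x\times(\Omega_y\setminus U)$.} The function $m_\eps(t,\cdot)$ is a Schwartz function supported in $(0,\infty)$. Setting $\widehat m_\eps(t,z)=\int m_\eps(t,\xi)e^{iz\xi}\,d\xi$, we therefore have
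\[
f_\eps(t)=\frac1\pi\int_\R\widehat m_\eps(t,z)\otimes\cos(z\Lambda)a\,dz.
\]
By finite speed of propagation, $\cos(z\Lambda)a$ vanishes outside $U$ for $|z|\le L$.

For $|z|\ge L$, we write $z^2\widehat m_\eps=-\int\partial_\xi^2m_\eps\,e^{iz\xi}\,d\xi$. The part of the integral over $\xi\le\xi^*$ is uniformly bounded. In the sector $\xi^*+\Sigma$, Cauchy's estimates give
\[
\|\partial_\xi^2m_\eps(t,\xi)\|\le Ce^{s\operatorname{Re}\xi-c\eps|\xi|^\gamma},
\]
with $C,c>0$ independent of $t$ and $\eps$. We may thus rotate $[\xi^*,\infty)$ onto the ray $\xi^*+e^{\pm i\vartheta}\R_+$, where $\pm$ is the sign of $z$. At distance $\varrho$ along this ray, the integrand is bounded by $Ce^{-(L\sin\vartheta-s\cos\vartheta)\varrho}$. Hence $\|\widehat m_\eps(t,z)\|\le Cz^{-2}$ for $|z|\ge L$. It follows that $\|f_\eps(t)\|_{L^2(\Omega_x\times(\Omega_y\setminus U))}\le C\|a\|$, uniformly in $t$ and $\eps$.

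\medskip
The two regions cover $\omega$. The right-hand side of \eqref{eq:obs} therefore stays bounded as $\eps\to0$, while its left-hand side tends to infinity.\qed

\section{Proof of the main results}\label{sec:main}

\subsection{The ball: proofs of Theorem \ref{thm:ball} and Corollary \ref{cor:formula}}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
In the ball, $\dA=\sigma$. If $0<r<r_-(\omega)$, then $\omega$ misses $B_r\times U$ for some nonempty open set $U$. Theorem \ref{thm:lower} gives $T(\omega)\ge r^2/(2\mu)$.

Conversely, let $r\in(0,1)$ be such that $\log\rho_r\in L^p$ for some $p>d_y$. Any constant $\phi\in(r^2/2,1/2)$ is an admissible weight. We apply Theorem \ref{thm:upper} with $D=B_1\setminus\{0\}$ to the set $\omega\cap((D\cap B_r)\times\Omega_y)$, whose slices have inradius at least $\rho_r/2$. This gives $T(\omega)\le r^2/(2\mu)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:formula}]
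We check that $r_-=R=r_+$. In cases (i) and (iii), the set $\{\rho_r=0\}$ has a negligible boundary. It is therefore negligible as soon as its interior is empty, and $r_-=R$. In case (ii), $r_-=R$ follows from continuity.

If $R=+\infty$, we are done. Otherwise $R<1$ in all three cases, and we fix $r\in(R,1)$. In case (i), $\rho_r$ takes finitely many values and is positive almost everywhere. In case (ii), the corresponding inradius for $\tilde\omega$ is positive and lower semicontinuous on the compact set $\overline{\Omega_y}$. In both cases $\log\rho_r\in L^\infty$.

In case (iii), $Z=\{\rho_r=0\}\cup\partial\Omega_y$ is a compact semialgebraic set of dimension less than $d_y$. If it is empty, $\rho_r$ is bounded below. Otherwise, for small $\eta>0$, the function $\eta\mapsto\inf\{\rho_r(y):\dist(y,Z)\ge\eta\}$ (Euclidean distance) is semialgebraic, and positive by lower semicontinuity. It is thus bounded below by $c\eta^C$ \cite[Section 2.6]{BCR}. The $\eta$-neighborhood of $Z$ in $\Omega_y$ has volume $O(\eta)$, so $\log\rho_r\in L^p$ for every finite $p$. In all cases $r_+\le r$.
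\end{proof}

\begin{remark}\label{rem:thin}
Formula \eqref{eq:formula} fails for some open sets with very thin slices. Fix $y_0\in\Omega_y$, let $U_j=\{y:\dist(y,y_0)>1/j\}$, and set $\omega=\bigcup_{j\ge1}B_{r_j}\times U_j$, where $1>r_1>r_2>\cdots$. Then $R(\omega)=0$. Suppose that $r_1,\dots,r_j$ have been chosen, and let $\omega_j$ be the union of the first $j$ products. By Theorem \ref{thm:lower} with $\delta=+\infty$, there is a solution $f^j$ with $\|f^j(j)\|=1$ and $\|f^j\|_{L^2((0,j)\times\omega_j)}\le1/j$. Choose $r_{j+1}$ so small that $\|f^j\|_{L^2((0,j)\times B_{r_{j+1}}\times\Omega_y)}\le1/j$. The solutions $f^j$ violate \eqref{eq:obs} for every $T$, so $T(\omega)=+\infty$.
\end{remark}

\subsection{The classical equation: proof of Theorem \ref{thm:classical}}

Here $d=1$ and $q(u)=\int|u'|^2$, and the origin is not removed in the definitions of $\G_\xi$, $\A_\xi$ and $\mathcal V_{|\xi|}$. Formula \eqref{eq:basis} gives the Hermite functions, with $\ell\in\{0,1\}$, $\nu_\ell=\ell-1/2$ and $Y=(\operatorname{sgn}x)^\ell/\sqrt2$. Thus $\mu_{\ell,k}=4k+1+2\ell$ and $\mu=1$. We take $D=(-1,1)\setminus\{0\}$ and a constant weight $\phi$. The proofs above need exactly three changes.

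First, Proposition \ref{prop:interpolation} follows directly from Proposition \ref{prop:LR} on $X=[-1,1]\times(-1,1)^2$, since there is no singular term. Lemma \ref{lem:uncertainty} is not needed.

Second, in the definitions of $W$ and $O$, we replace $D$ by its component that contains $x_0$.

Third, the angular separation in Lemma \ref{lem:slice} must be replaced, because the ball now lies on one side of $0$. On that side,
\[
h=g_0+\sigma^{1/2}g_1,
\]
where $g_\ell$ has the form \eqref{eq:waves} with speeds $\mu_{\ell,k}$ and degrees $k$. Let $\mathsf X=\prod_jX_j^{j+1}$ be built on the speeds of $g_0$. It has order $N_1\le K^2$, and $\mathsf Xg_0=0$. For any real $\alpha$,
\[
X_j\big[\sigma^\alpha F^{(i)}(\sigma+\kappa t)\big]=\alpha\sigma^{\alpha-1}F^{(i)}(\sigma+\kappa t)+(1-\kappa/\mu_{0,j})\,\sigma^\alpha F^{(i+1)}(\sigma+\kappa t),
\]
so each $X_j$ lowers $\alpha-i$ by one. Therefore $\sigma^{N_1-1/2}\mathsf Xh$ again has the form \eqref{eq:waves}, with speeds $\mu_{1,k}$ and degrees $k+N_1$. Its leading coefficients are those of $g_1$ multiplied by $\prod_j(1-\mu_{1,k}/\mu_{0,j})^{j+1}$, which has modulus at least $K^{-N_1}$.

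We apply \eqref{eq:separation} to this function; here $N_0\le3K^3\le N$. We test as before and integrate by parts $N+N_1\le2N$ times. Since $\sigma\ge c\rho^2$ on $J$, this gives Lemma \ref{lem:slice} for the odd modes. For the even modes, we start from $\sigma^{-1/2}h$ and exchange the roles of $g_0$ and $g_1$.\qed

\subsection{General cross-sections: proof of Theorem \ref{thm:star}}

The lower bound in \eqref{eq:star} is Theorem \ref{thm:lower} with $U=\Omega_y$.

For $x_0\ne0$, define
\[
\phi_0(x)=\tfrac12\big(|x_0|^2-|x-x_0|\,|x+x_0|\big)_+\ \text{ if }x\cdot x_0>0,\qquad\phi_0(x)=0\ \text{ otherwise}.
\]
We have the identity $|x-x_0|^2|x+x_0|^2=(|x|^2+|x_0|^2)^2-4(x\cdot x_0)^2$. It shows that $\phi_0$ is continuous across $\{x\cdot x_0=0\}$, and that $\phi_0\le\sigma$, with equality exactly on $[0,x_0]$. Differentiating it gives $|\nabla\phi_0|=|x|$ almost everywhere on $\{\phi_0>0\}$.

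Let $x_0\in\omega_x\setminus\{0\}$ with $[0,x_0]\subset\Omega_x$. Then $\phi_0<\sigma$ on $\partial\Omega_x$, so $\phi=\phi_0+c$ is an admissible weight for small $c>0$. Set $r=|x_0|$. Since $\phi(x_0)>r^2/2$, a small sector $D\subset\omega_x$ around $x_0$ satisfies $\inf_D\phi>r^2/2$. Theorem \ref{thm:upper}, applied to $(D\cap B_r)\times\Omega_y$, gives $T(\omega_x\times\Omega_y)\le|x_0|^2/(2\mu)$. If $0\in\omega_x$, we may let $x_0\to0$. This proves \eqref{eq:star}.

Assume that $\overline{\Omega_x}$ is star-shaped with respect to $0$. By Sard's theorem, applied to the radial projection of $\partial\Omega_x$, almost every ray from $0$ meets $\partial\Omega_x$ only transversally. If $x\in\Omega_x$ lies on such a ray, then $[0,x]$ cannot meet $\partial\Omega_x$, since it would leave $\overline{\Omega_x}$. The points with $[0,x]\subset\Omega_x$ are thus dense in $\Omega_x$. Both sides of \eqref{eq:star} then equal the right-hand side of \eqref{eq:strip}.

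Assume finally that $\overline{\Omega_x}$ is not star-shaped with respect to $0$. Then there are $x_0\in\Omega_x$ and $z\in[0,x_0]\setminus\overline{\Omega_x}$. On the compact set $\overline{\Omega_x}\cap\{|x|=|z|\}$, which misses $[0,x_0]$, we have $\sigma-\phi_0\ge c>0$. Every path in $\Omega_x$ from $0$ to $x_0$ passes through a point $z'$ of this set. Its Agmon length is therefore at least
\[
\sigma(z')+\phi_0(x_0)-\phi_0(z')\ge|x_0|^2/2+c.
\]
Hence $\dA(x_0)>|x_0|^2/2$. If $\omega_x$ is a small ball around $x_0$, the lower bound in \eqref{eq:star} is strictly larger than the right-hand side of \eqref{eq:strip}.\qed

\end{document}
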